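\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[matrix,arrow]{xy}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\kr}{Ker}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\holim}{holim}
\newcommand{\cc}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\ff}{\mathfrak}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sp}{\mathrm{Spectra}}
\newcommand{\JJ}{\mathbf J}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
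\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defs}{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{exs}{Examples}

\begin{document}

\title{The homotopy type of algebraic Kasparov $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An explicit fibrant replacement is constructed for every $S^1$-spectrum on every admissible category of algebras, without using universal extensions. Its homotopy type is then computed. For a normal noetherian domain $R$, the unstable Kasparov spectrum $\bb K(A,R)$ is shown to be the suspension spectrum of $\Hom(A,R^\Delta)$. Over a field, a formula is obtained for all commutative Nagata rings, and the Morita stable spectrum with regular noetherian target is identified with the homotopy invariant $K$-theory of bimodules. As an application, both questions of Garkusha on the sphere spectrum are answered in the negative. The answers become positive once Nisnevich descent is imposed.
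\end{abstract}
\maketitle

\section{Introduction}

We fix a commutative unital ring $k$. Algebras are associative $k$-algebras, and neither they nor their homomorphisms need be unital. The set $\Hom(A,B)$ is pointed at zero, $B^\Delta$ is the simplicial algebra of $B$-valued polynomial functions on the standard simplices, and $\bb S$ is the sphere spectrum.

In~\cite{G2} Garkusha attaches to an admissible category of algebras $\Re$ a stable model category $Sp(\Re)$. Its fibrant objects are the homotopy invariant excisive functors from $\Re$ to spectra. His main theorem~\cite[4.2]{G2} states that the unstable Kasparov spectrum $\bb K(A,-)$ of~\cite{G1} is a fibrant replacement of $\Sigma^\infty rA$, where $rA=\Hom(A,-)$. This spectrum is built from the spaces $\Hom(J^nA,B^\Delta)$, where $JA$ is the kernel of the universal extension of $A$, as in Cuntz~\cite{Cu} and Corti\~nas--Thom~\cite{CT}. The theorem therefore assumes that $\Re$ is $T$-closed, that is, contains universal extensions, and it concerns excision for $k$-split surjections only.

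Later work has simplified the description of the groups $\bb K_n(A,B)$ by homotopy classes of homomorphisms~\cite{RC1,RC2} and has produced an $\infty$-category realizing the $M_\infty$-stable theory~\cite{ERC}. We know of no computation of the unstable or the Morita stable spectrum, even for $A=B=k$. The purpose of this paper is to remove the hypotheses from Garkusha's theorem and to compute the resulting spectra.

We first show in Theorem~\ref{general} that the fibrant replacement of an {\it arbitrary\/} spectrum $E$ on an {\it arbitrary\/} admissible category is
$$LE\simeq\colim_n\Omega^n\Sing\cc J^nE.$$
Here $\Sing E(B)=|E(B^\Delta)|$, and $\cc J$ comes from a pro-algebra which replaces $JA$. Excision may be imposed for $k$-split surjections or for all surjections. The proof is independent of~\cite{G1,G2}.

Our main computation, Theorem~\ref{normal}, says that this tower is constant on every completely integrally closed domain $R$, for instance on every normal noetherian domain:
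$$LE(R)\simeq|E(R^\Delta)|,\qquad \bb K(A,R)\simeq\Sigma^\infty\Hom(A,R^\Delta).$$
In particular $\bb K(k,k)\simeq\bb S$ when $k$ is a field or $\bb Z$. The formula can fail for a domain which is only integrally closed. When all surjections are admitted, as is automatic over a field, Theorem~\ref{nagata} extends it to every commutative Nagata ring $B$:
$$LE(B)\simeq\holim_{B\to R}|E(R^\Delta)|,$$
where $R$ runs over the normal domains finite over $B$. It follows that $\bb K_n(A,B)=0$ for $n<-\dim B$, and this bound is sharp.

We then turn to the Morita stable replacement $\bb K^{mor}(A,-)$ of~\cite[5.1]{G2}. Let $k$ be a field and $B$ a regular noetherian algebra, not necessarily commutative. Theorem~\ref{morita} gives, for every $A$,
$$\bb K^{mor}(A,B)\simeq|K^{\rep}(A,B^\Delta)|,$$
where $K^{\rep}(A,B)$ is the reduced $K$-theory of complexes of $A$-$B$-bimodules that are perfect over $B$. Spectra of this kind occur in the work of Grayson~\cite{Gr} and Tabuada~\cite{Tab}. The theorem is an algebraic counterpart of Segal's description of connective $K$-homology~\cite{S2}. For recent results on representation spaces of $C^*$-algebras, see Bunke~\cite{Bun}.

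Finally, we settle the two questions raised in~\cite[\S8]{G2}. They ask whether the stable homotopy category embeds fully into the category of $(S^1,\bb G)$-bispectra on commutative $\bb C$-algebras, and whether the weight zero homotopy groups of the sphere bispectrum are the stable stems. Both answers are negative: by Theorem~\ref{sphere} the weight zero part is a wedge of $2^{\aleph_0}$ copies of $\bb S$. They remain negative if $\bb G$ is inverted monoidally (Theorem~\ref{monoidal}). They become positive if Nisnevich descent is added (Theorem~\ref{nis}).

For noncommutative targets in the unstable theory we obtain only the formula of Theorem~\ref{general}. We do not compute the $M_\infty$-stable theory.

\section{Preliminaries}

\subsection{Algebras and extensions}
As in~\cite{G2}, a full subcategory $\Re$ of algebras is {\it admissible\/} if it is closed under ideals, quotients, polynomial extensions and fibre products. We always take $\Re$ essentially small and closed under isomorphisms. We write $A^+=A\oplus k$ for the unitalization and $\sigma=(t-1)k[t^{\pm1}]$.

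Let $\ff F$ be either the class of $k$-split surjective homomorphisms or the class of all surjective homomorphisms. The two agree over a field. An {\it extension\/} is a short exact sequence $I\to C\to D$ in $\Re$ with $C\to D$ in $\ff F$. Let $U(A,B)$ be the $k$-module of $k$-linear maps $A\to B$ in the first case, and of zero-preserving maps of sets in the second. Thus $C\to D$ is in $\ff F$ if and only if it has a section in $U(D,C)$.

\subsection{Spectra}
We use the language of $\infty$-categories~\cite{Lu}, so limits and colimits of spaces and spectra are homotopy limits and colimits. Let $\cc P$ be the $\infty$-category of functors $E:\Re\to\Sp$ which are {\it reduced}, meaning $E(0)=0$. Put $h^A=\Sigma^\infty rA$, so that $\map(h^A,E)=E(A)$. For a cocomplete stable $\infty$-category $\cc D$, colimit preserving functors $\cc P\to\cc D$ correspond, by restriction to the $h^A$, to reduced functors $\Re^{\op}\to\cc D$.

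Call $E$ {\it local\/} if it is homotopy invariant (it inverts all $A\to A[t]$) and excisive (it takes extensions to cofibre sequences). The reflection $E\to LE$ onto the local objects is the localization at the maps
\begin{equation}\label{gens}
h^{A[t]}\to h^A,\qquad h^C/h^D\to h^I,
\end{equation}
where $A\in\Re$ and $I\to C\to D$ is an extension. Hence a colimit preserving functor which inverts~\eqref{gens} inverts every $E\to LE$. Local objects and local equivalences are both closed under colimits and shifts.

The model category $Sp(\Re)$ of~\cite{G2} presents this localization, and $E\to LE$ is fibrant replacement in it. We put
$$\bb K(A,B):=Lh^A(B).$$
By~\cite[4.2]{G2} this is Garkusha's spectrum whenever the latter is defined.

Square zero algebras are contractible. So if $\ff F$ consists of all surjections, a local functor inverts every surjection with nilpotent kernel.

\subsection{The singular functor}
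Set $\Sing E(B)=|E(B^\Delta)|$. The following facts are standard (cf.~\cite{G0}).

\begin{lem}\label{sing}
\begin{enumerate}
\item The simplicial set $U(A,B^\Delta)$ is contractible.
\item $\Sing$ inverts the maps $h^{A[t]}\to h^A$.
\item $\Sing E$ is homotopy invariant, and $E\to\Sing E$ is a local equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
There is an edge from $0$ to $1$ in $k^\Delta$, and multiplication by it contracts $U(A,B^\Delta)$. Given a homotopy $A\to A'[t]$, substituting this edge for $t$ gives a homotopy between the two induced maps $\Hom(A',B^\Delta)\to\Hom(A,B^\Delta)$. Since $A\to A[t]$ is a polynomial homotopy equivalence, (2) follows. Now $\Sing$ preserves colimits and does not change homotopy invariant functors. By (2) it is therefore the localization at the maps $h^{A[t]}\to h^A$, which gives (3).
\end{proof}

\section{Fibrant replacements of spectra}

In this section $\Re$ and $\ff F$ are arbitrary. For $A\in\Re$ let $\Ext(A)$ be the category of triples $(X,p,s)$, where $p:X\to A$ is a homomorphism in $\Re$ and $s\in U(A,X)$ is a section of $p$. Morphisms are homomorphisms commuting with $p$ and $s$. This category has finite limits, so it is cofiltered.

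\begin{defs}
The pro-algebra $\JJ A$ is the diagram $(X,p,s)\mapsto\kr p$ on $\Ext(A)$. Thus $\Hom(\JJ A,B)=\colim\Hom(\kr p,B)$. Pulling back triples makes $\JJ$ a functor, and we extend it to pro-objects of $\Re$. We denote by $\cc J:\cc P\to\cc P$ the colimit preserving functor with $\cc Jh^A=\Sigma^\infty\Hom(\JJ A,-)$.
\end{defs}

We have $\cc J^nh^A=\Sigma^\infty\Hom(\JJ^nA,-)$. In the setting of~\cite{G2} the universal extension is an initial object of $\Ext(A)$, so $\JJ A=JA$.

The rule $f\mapsto fs$ is a bijection
\begin{equation}\label{free}
\colim\Hom(X,B)\cong U(A,B).
\end{equation}
Its inverse sends $\lambda$ to the projection $A\times B\to B$, where $A\times B$ carries the section $(1,\lambda)$. Indeed, if $fs=\lambda$ then $(p,f):X\to A\times B$ is a morphism of triples. Put $\bar U(A,B)=U(A,B)/\Hom(A,B)$, a quotient of pointed sets. Restriction to kernels gives a natural map
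$$\varkappa:\bar U(A,B)\to\Hom(\JJ A,B).$$
By Lemma~\ref{sing}(1), $\Sigma^\infty\Hom(A,B^\Delta)\simeq\Omega\Sigma^\infty\bar U(A,B^\Delta)$. So $\varkappa$ induces $\Sing h^A\to\Omega\Sing\cc Jh^A$, naturally in $A$. Extending by colimits, we get a natural map
$$\theta_E:\Sing E\to\Omega\Sing\cc JE,\qquad E\in\cc P.$$

We regard a sequence with zero composite as a commutative square whose fourth corner is zero. Factoring through a cocartesian square, as in the next lemma, is a device from Goodwillie calculus (see~\cite{Rez}).

\begin{lem}\label{theta}
The map $\theta_E$ is a local equivalence. For every extension $e:I\to C\to D$, the map of squares obtained by evaluating $\theta_E$ on $e$ factors through a cocartesian square.
\end{lem}

\begin{proof}
For the first claim we may take $E=h^A$. By~\eqref{free}, the map $\Sigma^\infty\bar U(A,-)\to\cc Jh^A$ is the filtered colimit of the local equivalences $h^X/h^A\to h^{\kr p}$. Now apply Lemma~\ref{sing}(3).

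For the second claim, write $q:C\to D$ and let $V_e(A)$ be the set of $\lambda\in U(A,C)$ such that $q\lambda$ is a homomorphism. Such a $\lambda$ defines an object $A\times_DC$ of $\Ext(A)$ with section $(1,\lambda)$ and kernel $I$. The identity of $I$ then defines an element $\varkappa_e(\lambda)\in\Hom(\JJ A,I)$. This element is natural in $A$ and in $e$. It is zero if $\lambda$ is a homomorphism, since $(1,\lambda)$ is then a morphism from the triple $(A,1,1)$. For $D=0$ we recover $\varkappa$.

Naturality for the morphisms of extensions $(I\to I\to0)\to e\to(C\to C\to0)$ gives a commutative diagram
$$\xymatrix{
\bar U(A,I)\ar[r]\ar[d]&\bar U(A,C)\ar[r]\ar@{=}[d]&\bar U(A,D)\ar@{=}[d]\\
V_e(A)/\Hom(A,C)\ar[r]\ar[d]_{\varkappa_e}&\bar U(A,C)\ar[r]\ar[d]_{\varkappa}&\bar U(A,D)\ar[d]_{\varkappa}\\
\Hom(\JJ A,I)\ar[r]&\Hom(\JJ A,C)\ar[r]&\Hom(\JJ A,D).}$$
Each row has constant composite, and each column composes to $\varkappa$.

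Apply this to the simplicial extension $e^\Delta$. We claim that the middle row becomes a homotopy cofibre sequence. Its first map is injective with quotient $U(A,C^\Delta)/V_{e^\Delta}(A)$. The map $U(A,C^\Delta)\to U(A,D^\Delta)$ is a surjection of contractible simplicial abelian groups, hence a trivial Kan fibration. So is its base change $V_{e^\Delta}(A)\to\Hom(A,D^\Delta)$. Therefore
$$U(A,C^\Delta)/V_{e^\Delta}(A)\to\bar U(A,D^\Delta)$$
is a weak equivalence, as claimed.

Applying $\Omega\Sigma^\infty$ gives the required factorization for $E=h^A$, naturally in $A$. It extends to all $E$ by colimits, because cocartesian squares are closed under colimits and shifts.
\end{proof}

\begin{thm}\label{general}
For every admissible $\Re$, either class $\ff F$, and every $E\in\cc P$, the natural map
$$E\to\colim\bigl(\Sing E\xrightarrow{\theta_E}\Omega\Sing\cc JE\xrightarrow{\Omega\theta_{\cc JE}}\Omega^2\Sing\cc J^2E\to\cdots\bigr)$$
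is a fibrant replacement. In particular,
$$\bb K(A,B)\simeq\colim_n\Omega^n\Sigma^\infty\Hom(\JJ^nA,B^\Delta).$$
\end{thm}

\begin{proof}
By Lemmas~\ref{sing} and~\ref{theta} the map is a local equivalence and its target is homotopy invariant. On an extension, every transition map factors through a cocartesian square. The colimit square is thus a sequential colimit of cocartesian squares, so the target is excisive.
\end{proof}

\section{Unstable algebraic Kasparov $K$-theory}

A commutative unital domain $R$ is {\it completely integrally closed\/} if it contains every element $z$ of its fraction field for which there is a nonzero $r\in R$ with $rz^n\in R$ for all $n\geq1$. Normal noetherian domains have this property, and it passes from $R$ to $R[t]$ \cite[V, \S1.4]{Bou}.

\begin{lem}\label{extend}
Let the $k$-algebra $R$ be a completely integrally closed domain, and let $I$ be an ideal of an algebra $C$. Every nonzero homomorphism $f:I\to R$ extends uniquely to $C$. Equivalently,
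$$\Hom(C,R)/\Hom(C/I,R)\cong\Hom(I,R).$$
\end{lem}

\begin{proof}
Choose $x\in I$ with $f(x)\neq0$. An extension can only be given by $g(c)=f(cx)/f(x)$. This formula defines a $k$-linear map from $C$ to the fraction field, and it extends $f$. For $y\in I$ we have $f(yc)f(x)=f(ycx)=f(y)f(cx)$, so $f(yc)=f(y)g(c)$. Hence
$$f(x)g(cc')=f(xcc')=f(x)g(c)g(c'),$$
and $g$ is multiplicative. Finally, $f(x)g(c)^n=f(xc^n)\in R$ for all $n\geq1$, so $g(c)\in R$.
\end{proof}

\begin{thm}\label{normal}
Let $\Re$ and $\ff F$ be arbitrary, and let $R\in\Re$ be a completely integrally closed domain. Then $|E(R^\Delta)|\to LE(R)$ is an equivalence for every $E\in\cc P$. In particular, for every $A\in\Re$,
$$\bb K(A,R)\simeq\Sigma^\infty\Hom(A,R^\Delta).$$
\end{thm}

\begin{proof}
The functor $E\mapsto|E(R^\Delta)|$ preserves colimits. It inverts the first family in~\eqref{gens} by Lemma~\ref{sing}. It inverts the second by Lemma~\ref{extend}, since each $R^{\Delta^n}$ is completely integrally closed. Hence $|E(R^\Delta)|\simeq|LE(R^\Delta)|$. The right hand side is $LE(R)$ by homotopy invariance.
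\end{proof}

Thus $\bb K(A,R)$ is connective and independent of $\Re$ and $\ff F$. The group $\bb K_0(A,R)$ is free abelian on the nonzero homotopy classes of homomorphisms $A\to R$.

\begin{cor}\label{kk}
If $k\in\Re$ is a completely integrally closed domain, then $\bb K(k,k)\simeq\bb S$. The functor $SH\to SH_{S^1}(\Re)$, $X\mapsto X\wedge\Sigma^\infty rk$, from the stable homotopy category to the homotopy category of $Sp(\Re)$ is fully faithful.
\end{cor}

\begin{proof}
A domain has two idempotents, so $\Hom(k,k^\Delta)=S^0$. The second claim follows because $Lh^k$ is compact.
\end{proof}

A commutative noetherian ring $B$ is {\it Nagata\/} if every domain finite over $B$ has finite normalization. Algebras essentially of finite type over a field or over $\bb Z$ are examples. Let $\cc N_B$ be the category of normal domains finite over $B$, with unital $B$-algebra maps. If $B\in\Re$, then all finite commutative $B$-algebras lie in $\Re$, being quotients of polynomial rings over $B$. We use the classical induction over conductor squares.

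\begin{thm}\label{nagata}
Suppose $\ff F$ consists of all surjections, and let $B\in\Re$ be a Nagata ring. Then for every $E\in\cc P$,
$$LE(B)\simeq\holim_{R\in\cc N_B}|E(R^\Delta)|.$$
If $E$ takes connective values, then $\pi_nLE(B)=0$ for $n<-\dim B$.
\end{thm}

\begin{proof}
Put $F=LE$. For a finite commutative unital $B$-algebra $C$, let $F'(C)$ be the mapping spectrum from $\Sigma^\infty_+\Hom_B(C,-)$ to $F$ in $\Fun(\cc N_B,\Sp)$. Here $\Hom_B$ denotes unital $B$-algebra maps. There is a natural map $F(C)\to F'(C)$, which is an equivalence for $C\in\cc N_B$ by the Yoneda lemma. By Theorem~\ref{normal}, $F'(B)$ is the limit in the statement. We show that $F(C)\simeq F'(C)$ for all $C$.

Both functors preserve finite products and invert $C\to C_{\mathrm{red}}$. Let $C$ be reduced, with normalization $\wt C$ and conductor $\ff c$. Then $F$ takes
\begin{equation}\label{conductor}
\vcenter{\xymatrix{C\ar[r]\ar[d]&\wt C\ar[d]\\ C/\ff c\ar[r]&\wt C/\ff c}}
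\end{equation}
to a cartesian square, since both vertical fibres are $F(\ff c)$. By Lemma~\ref{extend}, applied to $\ff c$ in $\wt C$ and in $C$, a map $C\to R$ which does not kill $\ff c$ extends uniquely to $\wt C$. So $\Hom_B(-,R)$ takes~\eqref{conductor} to a pushout of sets along an injection. Hence $F'$ also takes~\eqref{conductor} to a cartesian square.

Suppose $F(C)\to F'(C)$ fails to be an equivalence for some $C$. Choose $C$ reduced and with minimal support in $\Spec B$. The ring $\wt C$ is a finite product of objects of $\cc N_B$. The ideal $\ff c$ lies in no minimal prime of $C$. By incomparability of primes in finite extensions, the supports of $C/\ff c$ and $\wt C/\ff c$ miss the generic points of the support of $C$. So the map is an equivalence at three corners of~\eqref{conductor}, and therefore at $C$, a contradiction.

The last claim follows from~\eqref{conductor} by induction on dimension. Indeed, $F(\wt C)$ is connective by Theorem~\ref{normal}, and the two quotient rings are Nagata of smaller dimension.
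\end{proof}

The vanishing statement is an analog of the theorem of Kerz--Strunk~\cite{KS} on negative homotopy $K$-theory.

\begin{exs}
Let $k\in\Re$ be a field.

(1) By Theorem~\ref{nagata}, $\bb K(k,B)\simeq\map(\Sigma^\infty_+|\cc N_B|,\bb S)$ is the stable cohomotopy of the nerve of $\cc N_B$. For the $d$-dimensional ring $B=k^{\Delta^{d+1}}/(t_0\cdots t_{d+1})$, Mayer--Vietoris for the irreducible components gives $\map(\Sigma^\infty_+\partial\Delta^{d+1},\bb S)$. So $\bb K_{-d}(k,B)\neq0$, and the bound is sharp.

(2) Applying Lemma~\ref{extend} to $\sigma\subset k[t^{\pm1}]$ gives $\Hom(\sigma,R)=R^\times$, pointed at $1$. As $R[t]^\times=R^\times$, we get $\bb K(\sigma,R)\simeq\Sigma^\infty R^\times$ for $R$ as in Theorem~\ref{normal}.

(3) Let $B=k+(xy-1)k[x,y]$, the fibre product of $k[x,y]$ and $k$ over $k[x^{\pm1}]$. It is an integrally closed domain, because $k[x,y]$ is normal and $k$ is integrally closed in $k[x^{\pm1}]$. By excision and (2), $\bb K_{-1}(\sigma,B)$ is the cokernel of $\wt{\bb Z}[k^\times]\to\wt{\bb Z}[k^\times\times\bb Z]$, which is nonzero. So the word ``completely'' cannot be dropped from Theorem~\ref{normal}.
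\end{exs}

\section{Morita stable algebraic Kasparov $K$-theory}

In this section $k$ is a field and $\Re$ is closed under the matrix algebras $M_n$. A functor is {\it Morita invariant\/} if it inverts all corner inclusions $A\to M_nA$. Let $L^{mor}$ be the reflection onto the Morita invariant local functors, and put $\bb K^{mor}(A,B)=L^{mor}h^A(B)$. For $T$-closed $\Re$ this is Garkusha's spectrum by~\cite[5.1]{G2}.

For a reduced functor $G:\Re^{\op}\to\Sp$, let $G\otimes_\Re-$ be the colimit preserving functor on $\cc P$ with $G\otimes_\Re h^A=G(A)$. It is a homotopy coend, so it also preserves colimits in $G$. For $h_B=\Sigma^\infty\Hom(-,B)$ we have $h_B\otimes_\Re E=E(B)$.

\begin{defs}
For a unital algebra $B$, let $\rep(A,B)$ be the stable $\infty$-category of complexes of $A^+$-$B$-bimodules which are perfect over $B$. Let $K^{\rep}(A,B)$ be the cofibre of the map $K(\rep(0,B))\to K(\rep(A,B))$ of connective $K$-theory spectra, and put
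$$\Phi_B(A)=|K^{\rep}(A,B^\Delta)|.$$
\end{defs}

A homomorphism $A\to B$ makes $B$ a bimodule. This defines a map $h_B\to K^{\rep}(-,B)$, natural for unital homomorphisms in $B$.

We call $B$ {\it regular\/} if it is unital and right noetherian, and every finitely generated right module has finite projective dimension. In that case $B[t]$ is regular too~\cite[XII, \S2]{Bass}.

\begin{thm}\label{morita}
Let $B\in\Re$ be regular. Then $L^{mor}E(B)\simeq\Phi_B\otimes_\Re E$ for every $E\in\cc P$. In particular, for every $A\in\Re$,
$$\bb K^{mor}(A,B)\simeq|K^{\rep}(A,B^\Delta)|.$$
\end{thm}

We shall show that $\Phi_B$ has the formal properties of $\bb K^{mor}(-,B)$, and then that Morita invariant local functors cannot distinguish $K^{\rep}(-,B)$ from $h_B$.

For a $k$-linear exact category $\cc E$, let $\Rep(A,\cc E)$ be the exact category of objects $c\in\cc E$ equipped with a homomorphism $A\to\End c$. Let $\wt K(A,\cc E)$ be the cofibre of the map $K(\cc E)\to K(\Rep(A,\cc E))$ given by the zero action. Write $\fmod B$ and $\proj B$ for the finitely generated and the finitely generated projective right modules.

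If $B$ is regular, $\rep(A,B)$ has a bounded $t$-structure with heart $\Rep(A,\fmod B)$. Barwick's theorem of the heart~\cite{Bar} says that the inclusion of such a heart is a $K$-theory equivalence. Hence, naturally in $A$,
\begin{equation}\label{heart}
K^{\rep}(A,B)\simeq\wt K(A,\fmod B).
\end{equation}

\begin{prop}\label{philocal}
For regular $B$ the functor $\Phi_B$ is excisive, homotopy invariant and Morita invariant.
\end{prop}

\begin{proof}
For excision and Morita invariance it suffices to treat $\wt K(-,\fmod B)$, by~\eqref{heart} applied to each $B^{\Delta^n}$. Write $\cc B(A)=\Rep(A,\fmod B)$, and let $I\to C\to D$ be an extension. Let $\cc N(C)\subset\cc B(C)$ and $\cc N(I)\subset\cc B(I)$ be the Serre subcategories of bimodules killed by a power of $I$. By d\'evissage, $K\cc N(C)\simeq K\cc B(D)$ and $K\cc N(I)\simeq K\cc B(0)$. By Quillen's localization theorem~\cite{Q}, excision will follow if restriction
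$$\cc B(C)/\cc N(C)\to\cc B(I)/\cc N(I)$$
is an equivalence.

For $M\in\cc B(I)$ put $\bar M=IM/\{m\in IM\mid Im=0\}$. This is finitely generated over $B$, since $B$ is noetherian. Let $c\in C$ act on it by $\sum i_jm_j\mapsto\sum(ci_j)m_j$. The action is well defined: if $m=\sum i_jm_j$ satisfies $Im=0$, then $i\sum(ci_j)m_j=(ic)m=0$ for all $i\in I$. We obtain a functor $\cc B(I)\to\cc B(C)$, $M\mapsto\bar M$.

The natural maps $M\leftarrow IM\to\bar M$ have kernels and cokernels killed by $I$, and they are $C$-linear when $M\in\cc B(C)$. So $M\mapsto\bar M$ preserves the maps inverted in the Serre quotients, and it induces an inverse to restriction. This proves excision.

By excision for $A\to A^+\to k$, Morita invariance need only be checked for unital $A$. Then $\wt K(A,\fmod B)$ is the $K$-theory of unital bimodules. The corner inclusion induces the Morita equivalence $M\mapsto e_{11}M$ on these.

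Finally, a homotopy $A\to A'[t]$ gives a functor $\rep(A',B)\to\rep(A,B[t])$, $M\mapsto M[t]$, natural in $B$. It induces $\Phi_B(A')\to\Phi_{B[t]}(A)$. The two evaluations $\Phi_{B[t]}(A)\to\Phi_B(A)$ are homotopic, as for any singular construction. So homotopic homomorphisms induce homotopic maps on $\Phi_B$.
\end{proof}

From now on fix a Morita invariant local functor $F$. By an {\it $\Re$-category\/} we mean an essentially small $k$-linear additive category whose endomorphism algebras lie in $\Re$.

The following observation supplies the algebras we need. Let $e$ be an idempotent of a unital algebra $\Lambda\in\Re$. The subalgebra $\{x\mid(1-e)xe=0\}$ lies in $\Re$, being the preimage of $\Lambda[t]$ under the homomorphism $\Lambda\to\Lambda[t^{\pm1}]$ given by conjugation with $te+1-e$. So do its ideals $e\Lambda$ and $\Lambda(1-e)$, and so do finite intersections of such subalgebras. Now take $P\in\proj B$ with $B\in\Re$. The endomorphisms of $P$ which preserve finitely many direct summands and commute with a given $\partial$ form an algebra in $\Re$, because $x$ commutes with $\partial$ exactly when $x\oplus x$ preserves the graph of $\partial$.

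For a morphism $u:x\to y$ in an $\Re$-category $\cc C$, let $\Lambda(u)$ be $\cc C(y,x)$ with the product $f*f'=fuf'$. It lies in $\Re$. Indeed, $f\mapsto\left(\begin{smallmatrix}fu&f\\0&0\end{smallmatrix}\right)$ identifies it with $e\Lambda\cap\Lambda e'$, where $\Lambda=\End(x\oplus y)$, $e=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ and $e'=\left(\begin{smallmatrix}0&0\\u&1\end{smallmatrix}\right)$.

Write $u\leq u'$ if there is a factorization $u=\beta u'\alpha$. A factorization induces a homomorphism $\Lambda(u)\to\Lambda(u')$, $f\mapsto\alpha f\beta$. The next lemma is a variant of the usual rotation argument (cf.~\cite[\S5.1]{CT}).

\begin{lem}\label{rotate}
If $u\leq u'\leq u^{\oplus m}$, then every factorization of $u$ through $u'$ induces an equivalence $F(\Lambda(u))\to F(\Lambda(u'))$.
\end{lem}

\begin{proof}
Note that $\Lambda(u^{\oplus m})=M_m\Lambda(u)$. Given two factorizations $(\alpha_0,\beta_0)$ and $(\alpha_1,\beta_1)$ of any $u$ through any $u'$, set
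$$\alpha=\begin{pmatrix}(1-t^2)\alpha_0\\ t\alpha_1\end{pmatrix},\qquad
\beta=\begin{pmatrix}(1-t^2)\beta_0&(2t-t^3)\beta_1\end{pmatrix}.$$
Then $\beta(u'\oplus u')\alpha=u$. This gives a homotopy $\Lambda(u)\to M_2\Lambda(u')[t]$ between the two induced homomorphisms, placed in the two diagonal corners. Taking $u=u'$ and identity factorizations shows that the two corner inclusions are homotopic. So the map induced on $\pi_*F$ does not depend on the factorization.

In the chain $u\leq u'\leq u^{\oplus m}\leq u'^{\oplus m}$, both composites of two consecutive steps therefore act on $\pi_*F$ as corner inclusions. These are isomorphisms, and hence so is each step.
\end{proof}

We now extend $F$ to $\Re$-categories. Let $\cc C^s$ have the objects of $\cc C$, a morphism $c\to c'$ being a pair $i:c\to c'$, $p:c'\to c$ with $pi=1$. It has an initial object, and $\End$ is a functor on it via $f\mapsto ifp$. Put
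$$F(\cc C)=\colim_{c\in\cc C^s}F(\End c).$$
This is functorial for $k$-linear functors and commutes with filtered unions. Let $\add g\subset\cc C$ be the full subcategory of retracts of finite sums of copies of $g$.

\begin{lem}\label{cats}
\begin{enumerate}
\item If $\cc C=\add g$, then $F(\End g)\to F(\cc C)$ is an equivalence.
\item Let $\cc C_0=\add g\subset\cc C$. Suppose every $c\in\cc C$ admits a map $\pi:x\to c$ with $x\in\cc C_0$ through which all maps from objects of $\cc C_0$ to $c$ factor. Then
$$F(\cc C_0)\to F(\cc C)\to F(\cc C/\cc C_0)$$
is a cofibre sequence, where $\cc C/\cc C_0$ is the quotient by the maps factoring through $\cc C_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $\varphi(c)=F(\End c)$ and $\gamma(c)=c\oplus g$. By Lemma~\ref{rotate}, $\varphi(g)\to\varphi\gamma(c)$ is an equivalence for all $c$. So $\varphi\gamma$ is a constant functor on a contractible category. The transformation $1\to\gamma$ induces $a:\colim\varphi\to\colim\varphi\gamma$, which has a left inverse induced by $\gamma$. The composite of $\varphi(g)\to\colim\varphi$ with $a$ is the equivalence $\varphi(g)\to\varphi\gamma(g)\to\colim\varphi\gamma$. Hence $a$ is an equivalence, and so is $\varphi(g)\to\colim\varphi$.

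(2) Passing to filtered unions, we may assume $\cc C=\add(c\oplus g)$. Let $\ff a\subset\End(c\oplus g)$ be the ideal of maps factoring through $\cc C_0$. By (1) and excision, it suffices to show that $F(\End g)\to F(\ff a)$ is an equivalence.

Put $u=\pi\oplus1_g$. Then $1_g\leq u\leq1_g^{\oplus m}$ for some $m$, so $F(\End g)\simeq F(\Lambda(u))$ by Lemma~\ref{rotate}. The homomorphism $\Lambda(u)\to\ff a$, $f\mapsto uf$, is surjective with square zero kernel. So $F(\Lambda(u))\simeq F(\ff a)$.
\end{proof}

Let $S_\bullet$ be Waldhausen's construction. The following lemma is in the spirit of Dundas--McCarthy~\cite{DM}.

\begin{lem}\label{linear}
Let $\cc E$ be an idempotent complete $k$-linear exact category such that each $S_q\cc E$ is an $\Re$-category. Then, naturally in $\cc E$,
$$\wt K(-,\cc E)\otimes_\Re F\simeq\Omega|F(S_\bullet\cc E)|.$$
For $c\in\cc E$, the map induced by $h_{\End c}\to\wt K(-,\cc E)$ corresponds to the canonical map $F(\End c)\to F(S_1\cc E)\to\Omega|F(S_\bullet\cc E)|$.
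\end{lem}

\begin{proof}
Let $\cc C$ be an idempotent complete $\Re$-category. Define $\wt K^\oplus(A,\cc C)$ like $\wt K$, but using group completion under direct sum. Consider the pointed space
$$X_{\cc C}(A)=\colim_{c\in\cc C^s}\Hom(A,\End c).$$
It is the nerve of the category of representations of $A$, with morphisms the inclusions of direct summands together with a complement on which $A$ acts by zero. This is the homotopy quotient of the groupoid of representations by the action of the groupoid of $\cc C$ through direct sum. In other words, it is the cofibre of the map of $E_\infty$-spaces between these two groupoids. So its group completion is $\wt K^\oplus(A,\cc C)$.

The $E_\infty$-structure is given by the $\Gamma$-space $m\mapsto X_{\cc C^m}(A)=X_{\cc C}(A)^m$. By Segal~\cite{S1},
$$\wt K^\oplus(A,\cc C)\simeq\colim_n\Omega^n\Sigma^\infty|X_{\cc C\otimes S^n}(A)|,$$
where $\cc C\otimes S^n$ is the value of $m\mapsto\cc C^m$ on the simplicial sphere. Since $\Sigma^\infty X_{\cc C}\otimes_\Re F=F(\cc C)$, we get
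$$\wt K^\oplus(-,\cc C)\otimes_\Re F\simeq\colim_n\Omega^n|F(\cc C\otimes S^n)|.$$
Lemma~\ref{cats}(1) and passage to filtered unions give $F(\cc C^m)\simeq F(\cc C)^{\oplus m}$. Hence all transition maps are equivalences, and the colimit is $F(\cc C)$.

It remains to use $K(\cc E)\simeq\Omega|K^\oplus(S_\bullet\cc E)|$ (see~\cite[1.8]{Wal}) and the identification $S_q\Rep(A,\cc E)=\Rep(A,S_q\cc E)$.
\end{proof}

A bimodule need not have a resolution by bimodules in $\Rep(A,\proj B)$, so Quillen's resolution theorem does not apply to $\Rep(A,-)$. The next statement replaces it.

\begin{prop}\label{resolve}
For regular $B\in\Re$ the map $F(B)\to K^{\rep}(-,B)\otimes_\Re F$ is an equivalence.
\end{prop}

\begin{proof}
Write $H(\cc E)=\wt K(-,\cc E)\otimes_\Re F$. Let $B_q$ be the triangular matrix algebra whose modules are the diagrams $M_1\to\cdots\to M_q$ of $B$-modules. Then $S_q\proj B\simeq\proj B_q$. The surjection $B_q\to B^q$ has nilpotent kernel. By Lemma~\ref{cats}(1), passing to successive subquotients is thus an equivalence $F(S_q\proj B)\simeq F(B)^q$. So $F(S_\bullet\proj B)$ is a bar construction, and Lemma~\ref{linear} gives $F(B)\simeq H(\proj B)$.

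For $d\geq1$ let $\cc M_d\subset\fmod B$ consist of the modules of projective dimension at most $d$. These categories exhaust $\fmod B$. By~\eqref{heart} it suffices to prove that $H(\proj B)\to H(\cc M_d)$ is an equivalence.

Let $\cc R_d$ be the exact category of complexes $P_d\to\cdots\to P_0$ in $\proj B$ with homology only in degree zero. Let $\cc A_d\subset\cc R_d$ consist of the acyclic complexes. Write $D^i(Q)$ for the complex $Q\xrightarrow{1}Q$ in degrees $i$ and $i-1$. Put $D(P)=\bigoplus_{i=1}^dD^i(P_i)$, with its canonical map $\pi:D(P)\to P$.

{\it Step 1: $H(\cc A_d)\to H(\cc R_d)\to H(\cc M_d)$ is a cofibre sequence.} The second map is induced by $H_0$. An object of $S_q\cc R_d$ is a projective $B_q$-resolution of length at most $d$ of an object of $S_q\cc M_d$. By the horseshoe lemma, every object of $S_q\cc M_d$ has such a resolution. By the comparison theorem, $H_0:S_q\cc R_d\to S_q\cc M_d$ is full and kills exactly the null-homotopic maps.

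A map into $P$ is null-homotopic if and only if it factors through $\pi$, and $S_q\cc A_d=\add\bigoplus_{i=1}^dD^i(B_q)$. Therefore $S_q\cc R_d/S_q\cc A_d\simeq S_q\cc M_d$, and the hypothesis of Lemma~\ref{cats}(2) holds. These are $\Re$-categories by the observation made before Lemma~\ref{rotate}. The claim follows from Lemmas~\ref{cats}(2) and~\ref{linear}.

{\it Step 2: $H(\proj B)\oplus H(\cc A_d)\to H(\cc R_d)$ is an equivalence.} We prove this for $\wt K(A,-)$, for each $A$. Consider the exact functors
$$(\proj B)^{d+1}\xrightarrow{\upsilon}\cc R_d\xrightarrow{\tau}(\proj B)^{d+1},$$
where $\upsilon(Q_0,\dots,Q_d)=Q_0\oplus\bigoplus_{i\geq1}D^i(Q_i)$ and $\tau(P)=(P_0,\dots,P_d)$. The composite $\tau\upsilon$ is unipotent on $\wt K$, hence invertible. In $\cc R_d$ there is a natural exact sequence
$$0\to P'\to P_0\oplus D(P)\to P\to0,$$
where $P'_i=P_{i+1}$ with differential $-\partial$. Iterating it and applying the additivity theorem, we write the identity of $\wt K(A,\cc R_d)$ as an alternating sum of maps factoring through $\tau$. So $\tau$ is injective on homotopy groups, and $\tau$ and $\upsilon$ are equivalences on $\wt K$.

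An acyclic complex has a natural filtration with subquotients $D^i(Z_{i-1})$, where $Z_{i-1}$ is the module of cycles. By additivity, $\upsilon$ restricts to an equivalence $\wt K(A,\proj B)^d\simeq\wt K(A,\cc A_d)$. This proves Step~2.

The two steps together give $H(\proj B)\simeq H(\cc M_d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{morita}]
Take $F=L^{mor}E$. Homotopy invariance and Proposition~\ref{resolve}, applied to each $B^{\Delta^n}$, give $F(B)\simeq|F(B^\Delta)|\simeq\Phi_B\otimes_\Re F$. By Proposition~\ref{philocal} the functor $\Phi_B\otimes_\Re-$ inverts the maps~\eqref{gens} and the maps $h^{M_nA}\to h^A$. So it inverts $E\to F$.
\end{proof}

\begin{cor}
For regular $B\in\Re$ the spectrum $\bb K^{mor}(A,B)$ is connective. If $k\in\Re$, then $\bb K^{mor}(k,B)$ is Quillen's spectrum $K(B)$.
\end{cor}

\begin{proof}
The spectra $K^{\rep}$ are connective. We have $K^{\rep}(k,B)=K(B)$, and $K$-theory is homotopy invariant on regular rings~\cite{Q}.
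\end{proof}

\begin{rem}
In the setting of~\cite[\S9]{G2} one has $\bb K^{st}_{-1}(\sigma,k)\cong KH_0(k)=\bb Z$, whereas $\bb K^{mor}_{-1}(\sigma,k)=0$ by the corollary. So the Morita stable and the $M_\infty$-stable theories already differ on smooth commutative algebras.
\end{rem}

\section{The $\bb G$-stable theory}

In this section $k$ is a field and, as in~\cite[\S8]{G2}, $\Re$ is tensor closed: it contains $k$ and is closed under $\otimes$. The category $\cc H\subset\cc P$ of local objects is then symmetric monoidal under Day convolution, with $Lh^A\otimes Lh^{A'}=Lh^{A\otimes A'}$. Put $\bb G=Lh^\sigma$.

The $(S^1,\bb G)$-bispectra present the colimit of $\cc H\xrightarrow{\bb G\otimes-}\cc H\xrightarrow{\bb G\otimes-}\cdots$ in presentable $\infty$-categories. Its homotopy category is $SH_{S^1,\bb G}(\Re)$. Since the objects $Lh^A$ are compact, the endomorphism spectrum of the sphere bispectrum is
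$$\bb K^\sigma(k,k)=\colim_n\bb K(\sigma^{\otimes n},\sigma^{\otimes n})$$
(cf.~\cite[8.1]{G2}). Let $c:SH\to SH_{S^1,\bb G}(\Re)$ be the functor given by smashing with the sphere bispectrum.

Garkusha's two questions concern $k=\bb C$ and categories $\Re$ of commutative algebras. The first asks whether $c$ is fully faithful for some $\Re$. The second asks whether $\pi_n\bb K^\sigma(\bb C,\bb C)\cong\pi_n\bb S$ for $n\geq0$.

\begin{lem}\label{tensor}
For a completely integrally closed domain $R$, multiplication gives a bijection $\Hom(A,R)\wedge\Hom(A',R)\cong\Hom(A\otimes A',R)$.
\end{lem}

\begin{proof}
By Lemma~\ref{extend}, the nonzero homomorphisms $A\otimes A'\to R$ correspond to the homomorphisms $A^+\otimes A'^+\to R$ which do not kill the ideal $A\otimes A'$. These are unital, so they are pairs of homomorphisms $A\to R$ and $A'\to R$. Since $R$ is a domain, a pair kills $A\otimes A'$ exactly when one of its members is zero.
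\end{proof}

Let $X_n$ be the set of $n$-tuples of units of $k[t_1^{\pm1},\dots,t_n^{\pm1}]$, all different from $1$, such that every variable occurs in at least one entry. Embed $X_n$ in $X_{n+1}$ by appending $t_{n+1}$, and put $X_\infty=\bigcup_nX_n$. This set has cardinality $\max(\aleph_0,|k|)$.

\begin{thm}\label{sphere}
For every field $k$ and every tensor closed admissible $\Re$,
$$\bb K^\sigma(k,k)\simeq\bigvee_{X_\infty}\bb S.$$
In particular $c$ is never full, and $\pi_0\bb K^\sigma(\bb C,\bb C)$ is free abelian of rank $2^{\aleph_0}$. Both questions have a negative answer.
\end{thm}

\begin{proof}
For $S\subseteq\{1,\dots,n\}$ put $R_S=k[t_i^{\pm1}\mid i\in S]$. The extension $\sigma\to k[t^{\pm1}]\to k$ is split by the unit. So for any local $F$, the natural map from $F(\sigma^{\otimes n})$ to the total cofibre of the cube $S\mapsto F(R_S)$ is an equivalence.

Take $F=\bb K(\sigma^{\otimes n},-)$. By Theorem~\ref{normal} and Lemma~\ref{tensor}, $F(R_S)\simeq\Sigma^\infty Y_S$, where $Y_S=(R_S^\times)^{\wedge n}$ is a discrete pointed set. These are subsets of $Y_{\{1,\dots,n\}}$ with $Y_S\cap Y_{S'}=Y_{S\cap S'}$. The total cofibre is therefore the suspension spectrum of the quotient of $Y_{\{1,\dots,n\}}$ by all the other $Y_S$. That is,
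$$\bb K(\sigma^{\otimes n},\sigma^{\otimes n})\simeq\Sigma^\infty_+X_n.$$

Tensoring with $\sigma$ and including $\sigma\subset k[t_{n+1}^{\pm1}]$ sends the homomorphism given by $(u_1,\dots,u_n)$ to the one given by $(u_1,\dots,u_n,t_{n+1})$. It sends classes coming from $R_S$ to classes coming from $R_{S\cup\{n+1\}}$. So the transition map is induced on $\pi_0$ by the inclusion $X_n\subset X_{n+1}$. A map out of a wedge of copies of $\bb S$ is determined by its effect on $\pi_0$, so the colimit is $\Sigma^\infty_+X_\infty$.
\end{proof}

One might suspect that the use of non-symmetric $\bb G$-spectra is responsible for this. Let $\cc H\to\cc H[\bb G^{-1}]$ be the universal colimit preserving symmetric monoidal functor which inverts $\bb G$ (see~\cite{Rob}).

\begin{thm}\label{monoidal}
The group of endomorphisms of the unit of $\cc H[\bb G^{-1}]$ has rank at least two. Hence $SH$ does not embed fully by means of the unit.
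\end{thm}

\begin{proof}
Let $\cc T$ be the category of the varieties $\bb G_m^n$, $n\geq0$, with all morphisms of varieties. Define
$$\rho:\cc P\to\Fun(\cc T^{\op},\Sp),\qquad \rho E(T)=|E(\cc O(T)^\Delta)|.$$
By Lemma~\ref{tensor}, $\rho$ is symmetric monoidal for the pointwise smash product. By Theorem~\ref{normal} it factors through $\cc H$. It takes $\bb G$ to $\Sigma^\infty(\bb G_m,1)$.

Every morphism in $\cc T$ is a group homomorphism followed by a translation. So the cocharacter lattice $T\mapsto T_*$ is a product preserving functor on $\cc T$. The same holds for the two functors to spaces $T\mapsto T_*/2$ and $T\mapsto BT_*$. They extend to colimit preserving symmetric monoidal functors $\Fun(\cc T^{\op},\Sp)\to\Sp$.

The composites with $\rho$ send $\bb G$ to $S^0$ and to $S^1$ respectively, so both factor through $\cc H[\bb G^{-1}]$. There the symmetry of $\bb G\otimes\bb G$ defines an endomorphism $\epsilon$ of the unit. Its two images in $\pi_0\bb S$ are $1$ and $-1$. Hence $1$ and $\epsilon$ are linearly independent.
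\end{proof}

What is missing is descent. Suppose $\Re$ consists of commutative algebras. Let $\cc H_{Nis}\subset\cc H$ consist of the functors which take every elementary Nisnevich square of affine schemes with coordinate rings in $\Re$ to a cartesian square. Tensoring with $k[t^{\pm1}]$ preserves such squares, so $\bb G\otimes-$ acts on $\cc H_{Nis}$. Let $SH^{Nis}_{S^1,\bb G}(\Re)$ be the homotopy category of its stabilization.

\begin{thm}\label{nis}
The Morel--Voevodsky category $SH(k)$ embeds fully faithfully into $SH^{Nis}_{S^1,\bb G}(\Re)$, with $\Sigma^\infty_+\Spec R$ going to the suspension bispectrum of $rR$ for every smooth $k$-algebra $R$. For $k=\bb C$ both questions have a positive answer in this category.
\end{thm}

\begin{proof}
Let $\cc V$ be the category of smooth $k$-domains and unital homomorphisms. Its objects lie in $\Re$ and are normal. We view $\Fun(\cc V,\Sp)$ as the presheaves on smooth affine schemes which take finite disjoint unions to products. Nisnevich descent can be tested on elementary squares of smooth affine schemes~\cite[\S\S2.3, 3.3]{AHW}. So $SH_{S^1}(k)$ is the localization of $\Fun(\cc V,\Sp)$ at these squares and at the $\bb A^1$-projections.

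The restriction $\rho:\cc P\to\Fun(\cc V,\Sp)$ preserves colimits. It has a left adjoint $\iota$ with $\iota(\Sigma^\infty_+\Spec R)=h^R$. A nonzero homomorphism from a unital algebra to a domain is unital. So $\rho h^C=\Sigma^\infty_+\Spec C$ for every unital $C\in\Re$, and the unit $1\to\rho\iota$ is an equivalence.

Clearly $\rho$ takes $\cc H_{Nis}$ to motivically local objects. It also takes the three families of generating equivalences to motivic equivalences. The maps $h^C/h^D\to h^I$ become equivalences by Lemma~\ref{extend}. The maps $h^{A[t]}\to h^A$ become $\bb A^1$-equivalences by Lemma~\ref{sing}. A Nisnevich square over $\Spec C$ becomes the colimit of its base changes along all $\Spec R\to\Spec C$ with $R\in\cc V$, and these are Nisnevich squares of smooth affine schemes.

Thus $\rho$ commutes with the two localizations, and $\iota$ induces a fully faithful functor $SH_{S^1}(k)\to\cc H_{Nis}$. This functor preserves colimits and compact objects, and it intertwines $\bb G_m\wedge-$ with $\bb G\otimes-$. So it remains fully faithful after stabilization. The last claim follows from Levine's theorem~\cite[Theorem~1]{Lev} that $SH\to SH(\bb C)$ is fully faithful.
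\end{proof}

\end{document}
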